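# On Kakeya's Problem for Polynomials with an Odd Number of Zeros in the Unit Disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi(n,p)$ be the least $R$ such that every polynomial of degree $n$ with $p$ zeros in the closed unit disc has $p-1$ critical points in $|z|\le R$. Finding this number is a problem of Kakeya from 1917. We solve it for all sufficiently large odd $p$ and all $n\ge p$, and we describe the extremal polynomials. The answer is the semi-major axis of the smallest ellipse with foci $\pm1$ enclosing the zeros of an explicit hypergeometric polynomial. A preliminary bound used in the proof is exact for even $p$, so only finitely many values of $p$ remain open.

## 1. Introduction

We consider the critical points of a polynomial when only some of its zeros are located. Zeros are counted with multiplicity, $2\le p\le n$, and throughout
$$N=n-p+1 .$$

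**Definition 1.** The *Kakeya radius* $\varphi(n,p)$ is the least $R$ such that every polynomial of degree $n$ with at least $p$ zeros in $|z|\le1$ has at least $p-1$ critical points in $|z|\le R$.

This number connects two classical subjects.

1) For $p=n$, the Gauss–Lucas theorem gives $\varphi=1$. Thus $\varphi$ measures what survives of that theorem when $n-p$ zeros are unrestricted.

2) A polynomial of degree $n$ with at most $p-2$ critical points in $|z|<1$ takes no value $p$ times in $|z|<1/\varphi$. For $p=2$ this is the Alexander–Kakeya univalence criterion.

We first recall the earlier results. An account of the first two is in [M2, §§25–26].

**Theorem A** (Kakeya [K]). *The number $\varphi(n,p)$ is finite, and $\varphi(n,2)=1/\sin(\pi/n)$.*

**Theorem B** (Biernacki; Marden [M1]). *One has, respectively, $\varphi(n,n-1)\le\sqrt{1+1/n}$ and $\varphi(n,p)\le 1/\sin(\pi/2N)$.*

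More recently Totik [T] proved a conjecture of Richards [R] on convex sets; see also [RS]. For the disc his result reads as follows.

**Theorem C.** *$\varphi(n,p)\to1$ as $p/n\to1$.*

For $0\le\kappa\le p-2$ with $\kappa\equiv p \pmod 2$, put
$$\Phi_\kappa(\xi)=\int_{-1}^1(1-t)^{\frac{p+\kappa}2-1}(1+t)^{\frac{p-\kappa}2-1}(t-\xi)^N\,dt,\qquad 
\rho_\kappa=\max_{\Phi_\kappa(\xi)=0}\frac{|\xi-1|+|\xi+1|}2 .$$
Let $C_k$ be the Gegenbauer polynomials defined by $\sum C_k(x)w^k=(1-2xw+w^2)^{-p/2}$. Write the largest zero of $C_N$ as $\cos\alpha_0$, with $0<\alpha_0\le\pi/2$.

Two preliminary bounds hold for all $n$ and $p$.

**Lemma 1.** *$\varphi(n,p)\ge\rho_\kappa$ for every $\kappa$.*

**Theorem 1.** *$\varphi(n,p)\le1/\sin\alpha_0$. If $p$ is even, then $\varphi(n,p)=\rho_0=1/\sin\alpha_0$.*

The even case rests on dividing the zeros equally between two points. For odd $p$ this is impossible, and a different argument is needed. Our **main result** is the following.

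**Theorem 2.** *There is an absolute constant $p_0$ such that, for all odd $p\ge p_0$ and all $n\ge p$,*
$$\varphi(n,p)=\rho_1 .$$
*Moreover, let $n>p$, and let $P$ have degree $n$, at least $p$ zeros in $|z|\le 1$, and fewer than $p-1$ critical points in $|z|<\rho_1$. Then*
$$P'(z)=\mathrm{const}\cdot(z-z_1)^{\frac{p-1}2}(z-z_2)^{\frac{p-3}2}(z-\zeta)^N,$$
*where $P(z_1)=P(z_2)=0$, $|z_1|=|z_2|=1$ and $|\zeta|=\rho_1$.*

**Corollary 1.** *For odd $p\ge p_0$ and $n>p$ one has $0<1-\varphi(n,p)\sin\alpha_0=O(p^{-8/3})$. As $p\to\infty$, uniformly in $n\ge p$,*
$$\varphi(n,p)=\Big(\frac{2n}p-1\Big)\big(1+O(p^{-2/3})\big).$$

We have not computed $p_0$, and we do not determine $\varphi(n,p)$ for the odd $p<p_0$. We expect the same answer there.

**Main Conjecture.** *$\varphi(n,p)=\rho_1$ for every odd $p\geq3$.*

Section 2 contains the proofs, apart from one lemma on tridiagonal matrices, which is proved in Section 3 (Appendix). Section 4 lists open problems.

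## 2. Proofs

**Proof of Lemma 1.** Let $P$ be the primitive, vanishing at $-1$, of the integrand of $\Phi_\kappa(\xi)$. If $\Phi_\kappa(\xi)=0$, then $P$ has $p$ zeros at $\pm1$, an $N$-fold critical point $\xi$, and only $p-2$ other critical points.

If the disc $|z-w|\le R$ contains $\pm1$, Ptolemy's inequality gives
$$|\xi-w|/R\le\tfrac12\big(|\xi-1|+|\xi+1|\big).\tag{1}$$
For nonreal $\xi$ equality is attained. Take $w$ purely imaginary, on the circle through $\pm1,\xi$, and on the other side of the real axis from $\xi$. Then map this disc to the unit disc. Real zeros of $\Phi_\kappa$ lie in $(-1,1)$ and give only the trivial bound $\varphi\ge1$. $\square$

For $N=1$ we have $\varphi=\rho_\kappa=\sin\alpha_0=1$, so from now on $N\ge2$.

Let $h_k$ be the complete homogeneous symmetric polynomial of degree $k$. By the beta integral, $\Phi_\kappa(\xi)$ is a constant multiple of $h_N$ evaluated at $(p+\kappa)/2$ copies of $\xi+1$ and $(p-\kappa)/2$ copies of $\xi-1$. Put $e^{2\mathrm i\psi}=(\xi+1)/(\xi-1)$. The zeros of $\Phi_\kappa$ then correspond to the solutions of
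$$[w^N]\,(1-e^{\mathrm i\psi}w)^{-\frac{p+\kappa}2}(1-e^{-\mathrm i\psi}w)^{-\frac{p-\kappa}2}=0,\quad\text{and}\quad
\frac2{|\xi-1|+|\xi+1|}=\frac{|\sin\psi|}{\cosh\operatorname{Im}\psi}.\tag{2}$$

Theorem 1 requires two lemmas. For $z\in\mathbb C^p$ and $y\in\mathbb C^N$ put $T(t)=\prod_j(1-y_jt)$. Given $S$ of degree at most $p-2$, let $P$ be a primitive of $ST$, and form the vector of divided differences
$$MS=\big(P[z_1,z_2],\dots,P[z_1,\dots,z_p]\big).$$
The polynomial $G(z,y)=\det M$ vanishes exactly when some such $P$, with $S\ne0$, has the zeros $z_1,\dots,z_p$.

Let $r$ be the least number for which $G$ has a zero with all $|z_i|\le1$ and all $|y_j|\le r$. A polynomial of degree $n$ with at most $p-2$ critical points in a disc has at least $N$ outside it. Hence
$$\rho_\kappa\le\varphi(n,p)\le1/r.\tag{3}$$

We multiply vectors in $\mathbb C^p$ coordinatewise and use the inner product $\langle f,g\rangle=\frac1p\sum f_i\bar g_i$. Let $\mathbf 1=(1,\dots,1)$, and let $\angle v\in[0,\pi/2]$ be the angle between the complex lines through $v$ and $\mathbf 1$.

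Put $u^j_i=1/(1-z_iy_j)$, and let $W_1,\dots,W_p$ be independent standard exponential random variables. For $I\subset\{1,\dots,N\}$ define
$$F^I=\mathbb E\prod_{j\in I}\sum_kW_ku_k^j,\qquad v^I_i=\mathbb E\Big[W_i\prod_{j\in I}\sum_kW_ku_k^j\Big].$$
We write $F$ when $I$ is the whole set. We write $F^{(j)},v^{(j)},v^{(jl)}$ when $I$ omits just the indicated indices. Since $\mathbb E[W_if]=\mathbb Ef+\mathbb E[W_i\partial_if]$ for polynomials $f(W)$, we have
$$v^\emptyset=\mathbf 1,\qquad v^I=F^I\mathbf 1+\sum_{j\in I}u^jv^{I\setminus j},\qquad \sum_iu^j_iv_i^{I\setminus j}=F^I\quad(j\in I).\tag{4}$$

**Lemma 2.** *$G=\mathrm{const}\cdot T(z_1)\cdots T(z_p)\,F$, with a nonzero constant. This holds for $N=1$ as well.*

**Proof.** It suffices to take real $z_1<\dots<z_p$. With $V$ the Vandermonde determinant,
$$G=\pm V(z)^{-1}\int_{z_k<t_k<z_{k+1}}V(t)\prod_{k=1}^{p-1}T(t_k)\,dt .$$
By the Dixon–Anderson formula [D, A], the zeros $t_k$ of $\sum W_i/(t-z_i)$ have density $(p-1)!\,V(t)/V(z)$ on this region. They are independent of $\sum W_i$. Now put $t=1/y_j$ in
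$$\sum_i \frac{W_i}{t-z_i}=\Big(\sum_iW_i\Big)\frac{\prod(t-t_k)}{\prod(t-z_i)},$$
multiply over $j$, and take expectations. $\square$

For $0<\alpha<\pi/2$ define the following angles, for as long as $\gamma_k<\pi/2$:
$$\theta_0=0,\qquad\gamma_k=\theta_{k-1}+\alpha,\qquad\tan\theta_k=\frac k{p+k}\tan\gamma_k .$$
They increase with $k$ and with $\alpha$. The next induction is in the spirit of Barvinok's angle arguments for permanents [B].

**Lemma 3.** *Let all $|z_i|\le1$ and $|y_j|\le\sin\alpha$. If $|I|=k$ and $\gamma_k<\pi/2$, then $\angle(u^jv^{I\setminus j})\le\gamma_k$ for $j\in I$, $F^I\ne0$, and $\angle v^I\le\theta_k$.*

**Proof.** The entries of $U^j=u^j\cos\alpha$ lie in the disc
$$\mathcal D=\{w:(1+|w|^2)\cos\alpha\le2\operatorname{Re}w\}.$$
Hence $\operatorname{Re}\langle U^jv,v\rangle\ge\cos\alpha\,\|U^jv\|\|v\|$, so multiplication by $u^j$ changes $\angle v$ by at most $\alpha$. The first claim follows from the induction hypothesis, and then (4) gives $F^I\ne0$.

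Write $pu^jv^{I\setminus j}/F^I=\mathbf 1+x^j$, where $x^j\perp\mathbf 1$ and $\|x^j\|\le\tan\gamma_k$. Then $pv^I/F^I=(p+k)\mathbf 1+\sum x^j$, which proves the last claim. $\square$

**Proof of Theorem 1.** Put $V_0=1$ and $V_k=e^{\mathrm i\alpha}V_{k-1}+C_k(\cos\alpha)$. Logarithmic differentiation of the generating function gives $\operatorname{Re}(e^{\mathrm i\alpha}V_{k-1})=kC_k(\cos\alpha)/p$. By induction, $\arg V_k=\theta_k$, and $\cos\gamma_k$ is a positive multiple of $C_k(\cos\alpha)$.

Thus $\gamma_N<\pi/2$ for $\alpha<\alpha_0$, and $\gamma_N=\pi/2$ for $\alpha=\alpha_0$. Lemmas 2 and 3 give $r\ge\sin\alpha_0$. For even $p$, the value $\psi=\alpha_0$ solves (2) with $\kappa=0$. Now apply (3). $\square$

Let $\gamma_k^0$ denote $\gamma_k$ at $\alpha=\alpha_0$. Differentiating the recursion gives, by induction,
$$d\theta_k/d\alpha=k-p\sin\theta_k\cos\gamma_{k+1}/\sin\alpha .$$
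Therefore, for $\alpha\ge\alpha_0$,
$$\gamma_k\le\gamma_k^0+k(\alpha-\alpha_0)\quad\text{whenever the right side is less than }\pi/2.\tag{5}$$

We now prepare the proof of Theorem 2. From here on $p$ is odd and large. Constants in $O,\lesssim,\asymp$ are absolute, and $o(1)$ refers to $p\to\infty$, uniformly in $N\ge2$. The following lemma is proved in the Appendix.

**Lemma 4.**

*(i) $\sin\alpha_0=(1+O(p^{-2/3}))\,p/(2N+p)$ and $\cos^2\alpha_0\asymp N/n$. This also holds for even $p$.*

*(ii) Replacing $p$ by $p+1$, with $N$ fixed, lowers $\cos\alpha_0$ by $\gtrsim pn^{-2}\cos\alpha_0$.*

*(iii) $\rho_\kappa<\rho_1$ for $\kappa\ge3$, and $0<\cos\alpha_0-\sqrt{1-\rho_1^{-2}}\lesssim p^{-2/3}n^{-2}\cos\alpha_0$.*

Fix any *extremal zero* $(z,y)$ of $G$, meaning one with $|z_i|\le1$ and $|y_j|\le r$. Let $P$ and $S$ be the corresponding polynomials. We shall show that the $y_j$ coincide (Lemmas 6 and 8) and that the $z_i$ take two values (Lemma 9). Put
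$$\alpha=\arcsin r,\quad s=\sin\alpha,\quad c=\cos\alpha,\quad\varepsilon=p^{-1/3},\quad\Delta=c^3p^{-5/3},\quad U^j=cu^j .$$
By (3), the bound $r\ge\sin\alpha_0$, and Lemma 4,
$$s\sim\frac p{2N+p},\qquad c^2\asymp\frac Nn,\qquad0\le N(\alpha-\alpha_0)\lesssim\Delta .\tag{6}$$
Also, $\alpha$ is smaller than the angle $\alpha_0$ belonging to $p+1$ and $N$. So Lemmas 2 and 3 give:

$(\star)$ *The determinant $G$ formed with $p+1$ points $|z_i|\le1$ and $N-1$ points $|y_j|\le r$ is never zero.*

We use two standard facts.

- *Multiplier rule.* Suppose a polynomial has no zeros in an open polydisc and vanishes, with nonzero gradient, at a boundary point. By Hurwitz's theorem, its linear part has no zeros on the open cone of inward directions. Hence its derivatives in the interior variables vanish, and its outward radial derivatives in the others lie on one closed ray from $0$.
- *Jack's lemma* [J]. At a boundary point where a holomorphic $Z$ has maximal modulus over $|t|\le\delta$, one has $tZ'/Z\ge0$.

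**Lemma 5.** *All $|y_j|=r$, and $S$ has $p-2$ zeros in $|t|\le1$. Put $\zeta_j=1/y_j$.*

*(a) There are $a_i\ge0$ and $b_j>0$ with $\sum a_i=\sum b_j=1$, and a function $\chi$, holomorphic in $|t|>1$ and zero at $\infty$, such that $\chi(\zeta_j)=b_j$ and*
$$t\chi'-\Big(1+\frac{tP''}{P'}\Big)\chi=H(t):=\sum_i\frac{a_it}{t-z_i}-\sum_j\frac{b_jt}{t-\zeta_j}.\tag{7}$$

*(b) Put $\Lambda(y)=y^{p-2}S(1/y)/\prod(1-z_iy)$. The numbers $F^{(j)}\Lambda(y_j)$ are nonzero and have the same argument. For each $j$, $\Lambda(y)$ is proportional to $\sum_i\sigma_iz_i/(1-z_iy)$, where $\sigma=u^jv^{(j)}$.*

**Proof.** Let $M_j$ be the analogue of $M$ for $T/(1-y_jt)$, acting on polynomials of degree at most $p-1$. If its kernel had dimension two or more, we could impose one more zero on $P$, contrary to $(\star)$. So its kernel is spanned by $(1-y_jt)S$, and $M$ has corank one.

Replacing $y_j$ by a variable $y$ amounts to composing $M_j$ with multiplication by $1-yt$. Hence
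$$G|_{y_j\to y}=\mathrm{const}\cdot(y-y_j)\,y^{p-2}S(1/y),\qquad\mathrm{const}\ne0.\tag{8}$$
By Hurwitz's theorem this has no zeros in $|y|<r$. So $|y_j|=r$, $\deg S=p-2$, and $S\ne0$ in $|t|>1/r$.

A left null vector of $M$ is a functional $f\mapsto\frac1{2\pi\mathrm i}\oint f\omega\,dt$. Here $\omega\neq0$ is a polynomial of degree at most $p-2$ divided by $\prod(t-z_i)$, and the contour is a circle in $1<|t|<1/r$. Let $\Omega_0$ be the primitive of $\omega$ in $|t|>1$ that vanishes at $\infty$.

Integration by parts gives $\oint t^lT\Omega_0\,dt=0$ for $0\le l\le p-2$. So $T\Omega_0=\Theta+O(t^{-p})$ for a polynomial $\Theta$. Put
$$\Omega=\Omega_0-\Theta/T,\qquad\chi=tP'\Omega=tS\cdot(T\Omega_0-\Theta).$$
By Jacobi's formula for the derivative of a determinant, $\partial G/\partial z_i$ and $y_j\,\partial G/\partial y_j$ equal, up to one common nonzero factor,
$$(P\omega)(z_i)\qquad\text{and}\qquad-\frac1{2\pi\mathrm i}\oint\frac{tP'\Omega_0}{t-\zeta_j}\,dt=\chi(\zeta_j).$$

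The left side of (7) is $t^2P'\Omega'$. The rational function $P'\Omega'$ is nonzero, is $O(t^{-3})$ at infinity, and has only simple poles. Each index $i$ contributes the residue $(P\omega)(z_i)$ at $z_i$, and each $j$ contributes $-\chi(\zeta_j)/\zeta_j$ at $\zeta_j$. Hence $\nabla G\ne0$, and (7) holds with $a_i=z_i(P\omega)(z_i)$, $b_j=\chi(\zeta_j)$ and $\sum a_i=\sum b_j$. By the multiplier rule we can scale $\omega$ so that all $a_i,b_j\ge0$ and both sums equal $1$.

Suppose $b_j=0$, so that (8) has a zero of order $m\ge2$ at $y_j$. Multiply $y_j$ by $e^{-\tau w}$ and all other variables by $e^{-\tau^mw'}$. As $\tau\downarrow0$, $G/\tau^m$ tends to $c_1w^m+c_2w'$ with $c_1c_2\ne0$. This has zeros with $\operatorname{Re}w,\operatorname{Re}w'>0$, contrary to Hurwitz's theorem. Thus $b_j>0$ and $S(\zeta_j)\ne0$.

At all other points of $1<|t|\le1/r$ we have $\operatorname{Re}H>\frac12-\frac12=0$, so $P'\ne0$ there. This locates the zeros of $S$.

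Finally, (4), (8) and Lemma 2 give
$$\sum_i\frac{v_i^{(j)}}{1-z_iy}=k_j(y-y_j)\Lambda(y),\qquad k_j\ne0 .$$
At $y=0$ the left side is $nF^{(j)}$. Hence $y_j\,\partial F/\partial y_j=-nF^{(j)}\Lambda(y_j)/\Lambda(0)$, which gives the first claim of (b). The second follows by subtracting the value at $y_j$ and dividing by $y-y_j$. $\square$

**Lemma 6.** *There is an absolute $\alpha_*>0$ such that all $y_j$ coincide if $\alpha<\alpha_*$.*

**Proof.** Put $g=1+tP''/P'$ and $Y=\sum y_j$, so that $|Y|\le Nr\lesssim p$. For $2\le|t|\le1/(2r)$,
$$g=p-Yt+O\big(1+p/|t|+pr|t|^2\big),\qquad H=1+O\big(1/|t|+r|t|\big).$$
Let $m(R)=\max_{|t|=R}|\chi|$. At a maximum point, $t\chi'=-\nu\chi$ with $\nu\ge0$, and so $(\nu+g)\chi=-H$. The number $-\nu$ is a subgradient of $\log m$, which is convex in $\log R$. Hence $\nu$ does not increase with $R$.

Fix a large constant $R_0$, and suppose $|Y|R_0\le p/8$. For small $r$ we then have $|g-p|\le p/4$ and $|H-1|\le1/4$ on $|t|=R_0$. Hence $m(R_0)\le5/(3p)$. On this circle $H$ has mean $1$, while $\chi$ and $t\chi'$ have mean $0$. Averaging (7) gives $1\le pm(R_0)/4$, a contradiction. So $|Y|\asymp p$.

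Choose a constant $R_1$ such that, for small $r$, we have $|Yt|/2\le|g|\le2|Yt|$ on $R_1\le|t|\le16R_1$. If $\nu\ge4|Y|R_1$ at radius $R_1$, then $m(R_1)\lesssim1/p$. Otherwise $\nu\le|g|/2$ at radius $16R_1$. In both cases $m(16R_1)\lesssim1/p$.

Thus $\chi=\chi_1/t+O(p^{-1}|t|^{-2})$ for $|t|\ge32R_1$. From $1=\sum\chi(\zeta_j)=\chi_1Y+O(r)$ we get $|\chi_1|\gtrsim1/p$. Hence $t\chi'/\chi=-1+O(r)$ on $|t|=1/r$, so $\chi$ is positive at only one point of this circle. Every $\zeta_j$ is such a point. $\square$

The next lemma shows that the zeros form two tight clusters. Its proof may require decreasing $\alpha_*$.

**Lemma 7.** *For each $j$ there are signs such that $U_i^j=e^{\pm\mathrm i\alpha}+O(s\varepsilon)$ for all $i$, and each sign occurs $p/2+O(p\varepsilon)$ times. If $\alpha\ge\alpha_*$, then $u^jv^{(j)}$ is proportional to a vector with entries $\pm\mathrm i+O(\varepsilon)$, with the same signs.*

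**Proof.** *One step.* Consider a step $v\mapsto Uv$ with $U\in\mathcal D^p$. After scaling $v$, write
$$v=\cos\theta\,\mathbf 1+\sin\theta\,e,\qquad Uv=\varrho\omega(\cos\gamma\,\mathbf 1+\sin\gamma\,e'),$$
where $\theta=\angle v$, $\gamma=\angle(Uv)$, $\varrho>0$, $|\omega|=1$, and $e,e'\perp\mathbf 1$ are unit vectors. Put $f=\omega e'$, and call $\delta=\theta+\alpha-\gamma\ge0$ the *loss* of the step.

The numbers $d_i=2\operatorname{Re}(U_iv_i\bar v_i)-c(|U_iv_i|^2+|v_i|^2)$ are nonnegative, and
$$\frac1p\sum d_i+c(1-\varrho)^2+\varrho\big(\cos\theta\cos\gamma\,|\omega-1|^2+\sin\theta\sin\gamma\,\|f-e\|^2\big)=2\varrho\big(\cos(\gamma-\theta)-c\big)\le2\varrho s\delta.\tag{9}$$

Suppose $\delta\lesssim s\Delta$. Then $\gamma\ge\theta$. Since $|x_i|\le\sqrt p\,\|x\|$ for every vector $x$, (9) gives $d_i\lesssim s^2c\varepsilon$ and
$$v_i=\cos\theta+f_i\sin\theta+O(sc\varepsilon),\qquad U_iv_i=\cos(\theta+\alpha)+f_i\sin(\theta+\alpha)+O(sc\varepsilon).\tag{10}$$
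Insert (10) into $d_i$. The terms linear in the errors have coefficients $O(s(1+|f_i|))$. After division by $s^2$ we obtain
$$(1-|f_i|^2)\cos(2\theta+\alpha)+2\operatorname{Re}f_i\,\sin(2\theta+\alpha)=O\big(c\varepsilon(1+|f_i|)\big).\tag{11}$$

*Two steps.* Suppose two steps have losses $\lesssim s\Delta$ and satisfy
$$\|f-\tilde f\|\lesssim cp^{-5/6},\qquad|\sin(2\theta-2\tilde\theta)|\gtrsim c.\tag{12}$$
Then (11) also holds with $\tilde\theta$ in place of $\theta$. Solving the two equations gives $\big|1-|f_i|^2\big|+|\operatorname{Re}f_i|\lesssim\varepsilon(1+|f_i|)$, so $f_i=\pm\mathrm i+O(\varepsilon)$. By (10), $U_i=e^{\pm\mathrm i\alpha}+O(s\varepsilon)$. The count of signs follows from $f\perp\mathbf 1$. It remains to find two such steps.

*The case $\alpha\ge\alpha_*$.* Since $\gamma_N^0=\pi/2$, we have
$$\tau:=\tan\gamma^0_{N-1}=\frac n{N-1}\cot\alpha_0\asymp\frac1c .$$
By (5) and (6), Lemma 3 applies for $|I|\le N-1$. Fix $j$, and for $l\ne j$ write
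$$pu^lv^{(jl)}/F^{(j)}=\mathbf 1+x^l,\qquad x^l\perp\mathbf 1,\qquad\|x^l\|\le\tau(1+O(\Delta/c)).\tag{13}$$
Let $x$ be the mean of the $x^l$. Then $v^{(j)}$ is proportional to $n\mathbf 1+(N-1)x$. As $F=0$, we have $\angle(u^jv^{(j)})=\pi/2$. So $\angle v^{(j)}\ge\pi/2-\alpha$, which gives $\|x\|\ge\tau(1-O(\Delta/c))$.

Choose $l$ with $\operatorname{Re}\langle x^l,x\rangle\ge\|x\|^2$. Both $\|x\|$ and $\|x^l\|$ equal $\tau(1+O(\Delta/c))$, and the corresponding unit vectors differ by $O(\sqrt{\Delta/c})=O(cp^{-5/6})$.

Take the steps $v^{(j)}\mapsto U^jv^{(j)}$ and $v^{(jl)}\mapsto U^lv^{(jl)}$. By Lemma 3 and (5), both have loss $O(\Delta)$, and
$$\theta=\pi/2-\alpha+O(\Delta),\qquad\tilde\theta=\gamma^0_{N-1}-\alpha+O(\Delta).$$
In the first step $\sin\theta\sin\gamma\gtrsim c$, and in the second $\cos\tilde\theta\cos\tilde\gamma\gtrsim c$. So (9) puts $f$ and $\tilde f$ within $O(\sqrt{\Delta/c})$ of $x/\|x\|$ and $x^l/\|x^l\|$ respectively. Since $\sin2\gamma_{N-1}^0\asymp c$, (12) holds. Also $f$ is proportional to $u^jv^{(j)}$.

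*The case $\alpha<\alpha_*$.* By Lemma 6 all $U^j$ equal one vector $U$, and $v^I=v^k$ depends only on $k=|I|$. Put $g_k=\angle(Uv^{k-1})$, and let $\delta_k$ be the loss of this step. By (4), $v^k\ne0$ and $\tan\angle v^k=\frac k{p+k}\tan g_k$.

Let $m=\lfloor c_0/\alpha\rfloor$, with $c_0$ a small constant and $\alpha_*$ much smaller than $c_0$. For $N-4m\le k<N$ we have $p/k=O(\alpha)$. The map $\gamma\mapsto\arctan(\frac k{p+k}\tan\gamma)$ therefore has derivative $1+O(\alpha)$, and it fixes $\pi/2$. Consequently $\alpha/2\le\gamma_{k+1}^0-\gamma_k^0\le\alpha$, and
$$g_{k+1}-\gamma^0_{k+1}=(1+O(\alpha))(g_k-\gamma_k^0)+\alpha-\alpha_0-\delta_{k+1}.$$
The difference $g_k-\gamma_k^0$ is at most $O(\Delta)$ for $k=N-4m$, by (5), and it is $0$ for $k=N$. Hence, on this range, $\sum\delta_k\lesssim\Delta$ and $g_k=\gamma_k^0+O(\Delta)$.

Each of the ranges $(N-4m,N-3m]$ and $(N-2m,N-m]$ thus contains a step with loss $\lesssim\alpha\Delta$. For these two steps $|\sin(2\theta-2\tilde\theta)|\gtrsim1$. Between them all angles stay away from $0$ and $\pi/2$, and the vector $e'$ of each step is the vector $e$ of the next. By (9) and the Cauchy–Schwarz inequality,
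$$\|f-\tilde f\|\lesssim\sum\sqrt{\alpha\delta_k}\lesssim\sqrt\Delta .$$
This proves (12). $\square$

**Lemma 8.** *All $y_j$ coincide also when $\alpha\ge\alpha_*$.*

**Proof.** Lemma 7 gives $z_iy_j=s^2\pm\mathrm isc+O(c\varepsilon)$. Averaging over $i$ shows that $y_l/y_j=1+O(c\varepsilon)$ for all $j,l$. In particular the signs do not depend on $j$.

Suppose the $y_j$ are not all equal, and choose $j$ whose value occurs at most $N/2$ times. With the notation (13), put
$$\mu=\frac1p\sum_iu_i^j,\qquad X_l=\frac1p\sum_iu_i^j(1+x_i^l),\qquad Z=\frac n{N-1}\asymp c^{-2}.$$
By (4) and $F=0$ we have $\sum_{l\ne j}X_l=-p\mu$. So the numbers $1-X_l/\mu$ have mean $Z$. On the other hand,
$$|1-X_l/\mu|\le\|x^l\|\tan\angle u^j\le(1+o(1))\,\tau\tan\alpha=(1+o(1))Z.$$

This has two consequences. First, $\tan\angle u^j\sim\tan\alpha$, and then $c^2\|u^j\|^2+1\le2\operatorname{Re}\mu$ forces $\mu=1+o(1)$. Second, at least half of the indices $l\neq j$ have $y_l\ne y_j$, so one of these has $X_l-1=-(1+o(1))Z$. For this $l$ write $y_l/y_j=e^{\mathrm i\delta}$, with $0<|\delta|\lesssim c\varepsilon$.

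The identity $(y_j-y_l)u^ju^l=y_ju^j-y_lu^l$ and (4) give
$$F^{(l)}/F^{(j)}=1+(X_l-1)(1-y_l/y_j)=1+\mathrm iZ\delta(1+o(1)).$$
The principal argument of this number has modulus $\gtrsim\min(1,Z|\delta|)$.

Now use Lemma 5(b), with $\sigma$ scaled so that $\sigma_i=\pm\mathrm i+O(\varepsilon)$. We have $\sum\sigma_i=0$, and both $u_i^j-1$ and $u_i^l-1$ equal $(\pm\mathrm is+O(\varepsilon))/c$. Hence
$$\frac{\Lambda(y_l)}{\Lambda(y_j)}-1=\frac{y_l-y_j}{y_l}\cdot\frac{\sum\sigma_i(u_i^j-1)(u_i^l-1)}{\sum\sigma_i(u_i^j-1)}=O(\varepsilon|\delta|/c)=o\big(\min(1,Z|\delta|)\big).$$
So $F^{(l)}\Lambda(y_l)$ and $F^{(j)}\Lambda(y_j)$ have different arguments, contrary to Lemma 5(b). $\square$

**Lemma 9.** *The $z_i$ lie on the unit circle and take exactly two values.*

**Proof.** All $U^j$ now equal one vector $U$, and $F=N!\,c^{-N}h_N(U)$. Since $F$ depends only on the products $z_iy_j$, minimality of $r$ shows that $h_N$ has no zeros in the interior of $\mathcal D^p$. The disc $\mathcal D$ has centre $1/c$.

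Put $B(w)=C\,h_{N-1}(U_1,\dots,U_p,w)$ with a constant $C\neq0$. Then $B(U_i)=C\,\partial_ih_N(U)$, which is nonzero by $(\star)$. By the multiplier rule, all $U_i$ lie on $\partial\mathcal D$, so $|z_i|=1$. We can also choose $C$ so that, with a new meaning of $a_i$,
$$a_i:=(U_i-1/c)B(U_i)>0,\qquad\sum a_i=1 .$$

*Second variation.* On $\partial\mathcal D$ put $\beta=\operatorname{Im}[(w-1/c)B(w)]$. Let $d_i$ be its derivative at $U_i$ with respect to $\arg(w-1/c)$.

Replace $U_i-1/c$ by $(U_i-1/c)e^{x_i}$, and let $\mathcal H$ be the Hessian of $Ch_N$ at $x=0$. We have $C\partial_i\partial_kh_N=(1+\delta_{ik})B[U_i,U_k]$, and therefore
$$\operatorname{Re}\mathcal H_{ik}=-\tfrac12(a_i+a_k)+d_i\big(1_{U_i=U_k}+\delta_{ik}\big).$$
Let $\vartheta$ be real with $\sum a_i\vartheta_i=0$. For small real $\tau$, $h_N$ has a zero at $x=\mathrm i\tau\vartheta+\big(\frac12\tau^2\mathcal H(\vartheta,\vartheta)+O(\tau^3)\big)\mathbf 1$. This zero cannot be interior, so
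$$\sum_id_i\vartheta_i\Big(\vartheta_i+\sum_{k:\,U_k=U_i}\vartheta_k\Big)\ge0.\tag{14}$$
In particular, at most one index has $d_i<0$, and its value $U_i$ is not repeated.

*A differential equation.* Let $A(w)=\prod(w-U_i)$. Since $h_N(U)=0$, the polynomial $w^n-AB/C$ has degree at most $p-2$. Hence
$$B'+\Big(\frac{A'}A-\frac nw\Big)B=\sum_i\frac{B(U_i)}{w-U_i}-\frac{nB(0)}w=O(w^{-3}).\tag{15}$$
So $\sum B(U_i)=nB(0)$ and $\sum U_iB(U_i)=0$. Together with $\sum a_i=1$ this gives $nB(0)=-c$. Conjugating $\sum a_i/(U_i-1/c)=-c$ gives $\sum a_iU_i=c$, and so $\sum a_i|U_i|^2=1$. Put
$$Q(w)=n(w-1/c)-(N+1)w(w/c-1),\qquad K=QB-1,\qquad\lambda_i=-K(U_i).$$
On $\partial\mathcal D$ we have $Q=(w-1/c)q$ with $q=n-(N+1)|w|^2$, so $\operatorname{Im}K=q\beta$ there. Thus the $\lambda_i=1-a_iq(U_i)$ are real, $\sum\lambda_i=2$, and $K(0)=0$. Multiplying (15) by $Q$ and comparing residues gives
$$K'+\Big(\frac{A'}A-\frac nw-\frac{Q'}Q\Big)K=-\Big(\sum_i\frac{\lambda_i}{w-U_i}-\frac{Q'}Q\Big).\tag{16}$$

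*Local form of the equation.* We treat the cluster at $e^{\mathrm i\alpha}$; the other is symmetric. Substitute $w=1/c+(e^{\mathrm i\alpha}-1/c)e^{\mathrm ict}$. Real $t$ parametrize $\partial\mathcal D$ with speed $s$, and the cluster consists of real points $t_i=O(\varepsilon)$. We have
$$Q(e^{\mathrm i\alpha})=\mathrm i(p-2)e^{\mathrm i\alpha}\tan\alpha,\quad Q'(e^{\mathrm i\alpha})=p-2-2\mathrm i(N+1)\tan\alpha,\quad Q''=-2(N+1)/c.\tag{17}$$
Since $ns\lesssim p$, it follows that $Q(w)=Q(e^{\mathrm i\alpha})(1+O(t))$.

On a small disc $|t|\le\delta_0$ of absolute radius, (16) becomes $\dot K+(\mu+\mathrm i\nu)K=-E$, where the dot denotes $d/dt$. The functions $\mu,\nu,E$ are meromorphic and real for real $t$. For $E$ this follows from $\sum\lambda_i=2$. For real $t$ one finds $\nu=cq/(2|w|^2)$. With $\sum'$ running over the cluster and $\ell=\sum_i|\lambda_i|$,
$$\mu={\sum}'\frac1{t-t_i}+O(p),\qquad\nu=\frac{c(p-2)}2(1+O(t)),\qquad E={\sum}'\frac{\lambda_i}{t-t_i}+O(\ell),$$
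with holomorphic remainders. Write $K=K_1+\mathrm iK_2$, with $K_1,K_2$ holomorphic and real for real $t$. Then
$$\dot K_1+\mu K_1-\nu K_2=-E,\qquad\dot K_2+\mu K_2=-\nu K_1.\tag{18}$$

At a point $t_i$ of multiplicity $m$ we have $K_2=0$ and $\dot K_2=cqd_i$, and (18) gives $(m+1)\dot K_2=\nu\lambda_i$. So $\lambda_i$ has the sign of $d_i$. Hence at most one of all the $\lambda_i$ is negative.

For small $\delta_0$ we have $\operatorname{Re}(t\mu)-|t\nu|\ge p/4$ on $|t|=\delta_0$. Jack's lemma gives $|K|\lesssim\ell/p$ on the disc, so all $|\lambda_i|\lesssim\ell/p$. Hence $\ell\le2+O(\ell/p)$, which gives $\ell\lesssim1$ and $|K|\lesssim1/p$. Jack's lemma applied to the second equation of (18) then gives $|K_2|\lesssim c/p$.

*Passage to the limit.* Suppose that, along a sequence with $p\to\infty$, the cluster contains distinct points. Pass to a subsequence along which $\alpha$, ${\sum}'\lambda_i$, $pK_1$, $pK_2/c$, $\nu/(cp)$, $\mu/p$ and $E$ converge, the last two away from $t=0$. Denote the last three limits by $\nu_\infty,\mu_\infty,E_\infty$, and let $c_\infty=\lim c$. By (18),
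$$\lim\frac{pK_2}c=\frac{\nu_\infty E_\infty}{\mu_\infty^2+c_\infty^2\nu_\infty^2}=2t^2E_\infty(t)(1+O(t)),$$
because $\mu_\infty=1/(2t)+O(1)$ and $\nu_\infty(0)=1/2$.

If $\lim{\sum}'\lambda_i\ne0$, then $E_\infty$ has a simple pole at $0$. Otherwise the other cluster carries total weight tending to $2$, and (17) and (6) give
$$|E_\infty(0)|=\lim s\,\Big|\frac1{\mathrm is}-\frac{Q'}Q(e^{\mathrm i\alpha})\Big|=\lim\frac{s(2N+p)}{p-2}=1 .$$
In both cases $\lim pK_2/c$ vanishes at $0$ to order at most two.

By Hurwitz's theorem the cluster consists of exactly two distinct points, and the ratio of the values of $\dot K_2$ at them tends to $-1$. So the corresponding numbers $d_i$ satisfy $d'/d''\to-1$. The numbers $a_i=(1+K)/q$ satisfy $a'/a''\to1$.

Say $d'<0$. That point is simple, so the other has multiplicity $m\ge2$. In (14) take $\vartheta_i=1/a'$ at the first point, $\vartheta_i=-1/(ma'')$ at the second, and $0$ elsewhere. The left side becomes
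$$\frac{d''}{a''^2}\Big(-2+1+\frac1m+o(1)\Big)<0,$$
a contradiction. So for large $p$ each cluster is a single point. $\square$

**Proof of Theorem 2.** By Lemmas 5, 6, 8 and 9, at every extremal zero all $\zeta_j$ equal one point of modulus $1/r$. The $z_i$ take two unimodular values, with multiplicities $(p\pm\kappa)/2$ for some odd $\kappa$. These data account for all $n-1$ zeros of $P'$.

After an affine change of variable, $P$ is therefore a multiple of one of the polynomials in the proof of Lemma 1, and (1) gives $1/r\le\rho_\kappa$. By (3),
$$\rho_1\le\varphi(n,p)\le1/r\le\rho_\kappa .$$
Lemma 4(iii) forces $\kappa=1$ and equality throughout. A polynomial as in the second assertion has $N$ critical points of modulus at least $1/r$. It thus gives an extremal zero, and has the stated form. $\square$

**Proof of Corollary 1.** Combine Theorems 1 and 2 with Lemma 4(i) and (iii). $\square$

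## 3. Appendix: Proof of Lemma 4

### 3.1. The Gegenbauer matrix

Allow $\kappa$ to be real. The coefficients $h_k$ of the series in (2) satisfy
$$(k+1)h_{k+1}+(k+p-1)h_{k-1}=\big((2k+p)\cos\psi+\mathrm i\kappa\sin\psi\big)h_k .$$
Let $D=\operatorname{diag}(2k+p)_{k=0}^{N-1}$. Let $J$ be the symmetric tridiagonal matrix with zero diagonal and entries $J_{k-1,k}=\sqrt{k(k+p-1)}$. With $f_k=h_k\sqrt{k!/(p)_k}$, equation (2) is equivalent to
$$Jf=(D\cos\psi+\mathrm i\kappa\sin\psi)f,\qquad0\ne f\in\mathbb C^N.\tag{19}$$
In particular, the zeros $x_0=\cos\alpha_0>x_1>\cdots$ of $C_N$ are the eigenvalues of $D^{-1/2}JD^{-1/2}$.

The squared off-diagonal entries of this matrix are $k(k+p-1)/((2k+p-1)^2-1)$. The last of them gives $x_0^2\gtrsim N/n$. Their logarithmic derivatives in $p$ are at most $-(p-1)/(2n^2)$. Monotonicity of the Perron eigenvalue proves (ii).

The function $(\sin\psi)^{p/2}C_N(\cos\psi)$ solves $u''+Vu=0$, where
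$$V=(N+p/2)^2-\frac{p(p-2)}{4\sin^2\psi};$$
see [S, §4.7]. The function $V$ is concave on $(0,\pi)$. Its first zero $\psi_*$ satisfies $\sin\psi_*=\sqrt{p(p-2)}/(2N+p)$ and $\psi_*<\alpha_0$. Hence $x_0^2\asymp\cos^2\psi_*\asymp N/n$.

Put $\eta=1-\sin\psi_*/\sin\alpha_0$ and $d=\alpha_0-\psi_*$. Then $V(\alpha_0)\ge(N+p/2)^2\eta$ and $d\ge\eta\sin\alpha_0/\cos\psi_*$. On $(\alpha_0-d/2,\alpha_0)$ we have $V\ge V(\alpha_0)/2$ and $u\ne0$. Sturm's comparison theorem gives $V(\alpha_0)d^2\le8\pi^2$. So $\eta\lesssim p^{-2/3}$, which proves (i).

On $(\alpha_0,\alpha_0+d/4]$ we have $V\le\frac54V(\alpha_0)$, so Sturm's theorem excludes a second zero there. Setting
$$\varsigma=\sin^2\alpha_0/\cos\alpha_0,\qquad b=\varsigma\eta n,$$
we obtain $x_0-x_1\gtrsim\varsigma\eta$.

The matrix $L=x_0D-J$ is positive semidefinite, and its kernel is spanned by a positive unit vector $f^0$. Concavity of $\sqrt{k(k+p-1)}$ gives $J\le\sqrt{D^2-(p-1)^2}$. By the Cauchy–Schwarz inequality,
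$$L\ge\varsigma\Big(\frac{p-1}{\sin\alpha_0}-D\Big).$$
Also $L\ge(x_0-x_1)D$ on a hyperplane. Adding a suitable multiple of the first inequality to the second eliminates $D$. With the min–max principle we obtain
$$L\gtrsim b\ \text{ on }(f^0)^\perp,\qquad0\le\varsigma(2N+p-D)\le L+2b.\tag{20}$$

### 3.2. Unequal multiplicities

Let $\psi$ and a unit vector $f$ solve (19), with $0\le\kappa\le p-2$. Put
$$x=\frac{\cos\operatorname{Re}\psi}{\cosh\operatorname{Im}\psi},\qquad\beta=\tanh\operatorname{Im}\psi,\qquad\bar D=(Df,f).$$
Adding $\pi$ to $\psi$ if necessary, we may assume $x\ge0$. The ratio in (2) equals $\sqrt{1-x^2}$, so $\rho_\kappa$ corresponds to the largest $x$.

Since $\cos\psi=x-\mathrm i\beta\sin\psi$, equation (19) reads
$$(xD-J)f=\mathrm i\sin\psi\,(\beta D-\kappa)f .$$
Here $\operatorname{Re}\sin\psi\ne0$, because (2) has no solution with $e^{\pm\mathrm i\psi}$ real. Pairing with $f$ and taking imaginary parts gives $\beta\bar D=\kappa$. With $X=D/\bar D-1$ we therefore have
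$$\mathcal E:=(Lf,f)=(x_0-x)\bar D,\qquad Lf=\mathcal Ef+(\mathcal E+\mathrm i\kappa\sin\psi)Xf.\tag{21}$$

Call a solution *close* if $x_0-x\le b/(np)$. For a close solution, $\mathcal E\le2b/p$. By (20), after a change of phase, $f=(1+o(1))f^0+g$ with $g\perp f^0$ and $(Lg,g)=\mathcal E$. Put $|h|_*^2=(Lh,h)+b|h|^2$. Then (20) also gives
$$\bar D=(2N+p)(1+O(\eta)),\qquad|(Xh,h')|\lesssim\frac{|h|_*|h'|_*}{\varsigma n}.$$

Project the second equation of (21) onto $(f^0)^\perp$, and measure it in the norm $(L^{-1}h,h)^{1/2}$. Let $\Gamma$ be the norm of the projection of $Df^0/(2N+p)$. It is independent of $\kappa$, it is positive because $N\ge2$, and $\Gamma\lesssim\sqrt b/(\varsigma n)$.

The left side has norm $\sqrt{\mathcal E}$. On the right, $\mathcal Ef$ and $\mathcal EXf$ contribute $o(\sqrt{\mathcal E})$, and $Xg$ has norm $O(\sqrt{\mathcal E}/(\varsigma n))$. With $m=\kappa|\sin\psi|$, and since $\varsigma n\gtrsim p\sin\alpha_0$,
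$$\big|\sqrt{\mathcal E}-(1+o(1))\,m\Gamma\big|\le\Big(o(1)+O\Big(\frac m{p\sin\alpha_0}\Big)\Big)\sqrt{\mathcal E}.\tag{22}$$

For $0\le\kappa\le1$, a close solution has $|\sin\psi|=\sqrt{1-x^2}\cosh\operatorname{Im}\psi\sim\sin\alpha_0$. So (22) yields
$$x_0-x=(1+o(1))\frac{\kappa^2\Gamma^2\sin^2\alpha_0}{2N+p}\lesssim\frac{bx_0^2}{np^2}\asymp\frac{\eta x_0}{n^2}.\tag{23}$$
This is much stronger than closeness. Now follow a root of (2) continuously from $\psi=\alpha_0$ at $\kappa=0$. By (23) it stays close up to $\kappa=1$. Hence the solution defining $\rho_1$ is close, and (23) gives the estimate in (iii).

Finally let $\kappa\ge3$, and suppose $\rho_\kappa\ge\rho_1$. The solution defining $\rho_\kappa$ is then close, and it has $m\ge3\sin\alpha_0$. By (22), $\sqrt{\mathcal E}\ge(3-o(1))\Gamma\sin\alpha_0$. So its value of $x_0-x$ is at least $9-o(1)$ times the positive value for $\kappa=1$, a contradiction. $\square$

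## 4. Open Problems

**1.** Prove the Main Conjecture for the remaining odd $p$. Lemma 1 and Theorem 1 leave little room. For example, when $(n,p)=(4,3)$ the zeros of $\Phi_1$ are $(-1\pm\mathrm i\sqrt2)/3$, so
$$1.1153\ldots=\frac{\sqrt6+3\sqrt2}6\le\varphi(4,3)\le\frac{\sqrt5}2=1.1180\ldots$$
An explicit value of $p_0$ would be a first step.

**2.** Find a direct proof that the outer critical points of an extremal polynomial coincide. Our proof uses different arguments for large and for bounded $n/p$.

**3.** For $k\ge2$, determine the least radius that always contains $p-k$ zeros of $P^{(k)}$.
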